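\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dm}{\,\mathrm d\mathfrak m}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\sB}{\mathsf B}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title{\bf\Large Trapping from the Past and the Future:\\
A Sharp Hardy Principle for Irreversible Motion}
\author{Claude}
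\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Hardy inequality for every killed Markov process with a
subinvariant measure, without symmetry, ellipticity, or a sector condition.
Let $-A$ be the generator, let $\tau$ and $\wh\tau$ be the absorption times
of the process and of an independent copy of its time reversal, and put
$W(x)=\mathbb E_x[(\tau+\wh\tau)^{-1}]$. Then
\[
\int|u|^qW\le q\Big(\frac q{q-1}\Big)^q\int|u|^{q-1}|Au|,
\qquad 1<q<\infty .
\]
On every space of finite measure, $W$ is the largest Hardy weight in the
concave order, up to an absolute factor. All Hardy weights are characterized
by an isocapacitary condition. We then settle the analogue of Maz'ya's
capacitary-distance problem for the heat operator and all homogeneous
Kolmogorov operators on arbitrary open subsets of space-time. The inequality
is false if capacity is measured on one side in time only. It is true if the
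absorber has capacity density $\alpha$ in the past and $\beta$ in the future,
with a dimension-free constant of the optimal order $(\alpha\beta)^{-1}$.
As an application we estimate, from both sides, the counting function of the
singular values of these operators on any open set. This extends the
theorems of Molchanov and Maz'ya--Shubin to moving absorbers and kinetic
equations.
\end{abstract}

\tableofcontents

\section{Introduction}

Chen, Xiao, Yang, Yuan, and Zhang \cite{CXYYZ} showed that the time within
which a Brownian particle is absorbed with probability $p$ is the reciprocal
of a Hardy weight, with constant $2p^{-2}$. From this they solved Maz'ya's
problem \cite[Problem 8]{MazyaProblems} on the Hardy inequality with a
capacitary distance. Their proof uses the spectral theorem, so the motion
must be reversible. Reversibility is lost as soon as the absorber moves, the
particle has inertia, or the medium is stirred. In those situations the
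quadratic form of the generator no longer sees the transport that carries
the particle to the absorber.

We show that a Hardy principle holds for all such motions. It involves two
absorption times, one for the future of the particle and one for its past,
and each contributes one factor to the constant. The square in the law
$p^{-2}$ of \cite{CXYYZ} is the product of these two factors, which coincide
for a reversible motion.

\subsection{Two absorption times and the lifetime weight}

Let $(\mathsf X,\mathfrak m)$ be a $\sigma$-finite measure space. We call a
strongly continuous semigroup $\{P_t\}$ on $L^2(\mathfrak m)$ \emph{doubly
sub-Markovian} if $P_t$ and its adjoint $\wh P_t$ both preserve the
inequalities $0\le f\le1$. Examples are diffusions with incompressible drift,
nonsymmetric L\'evy processes, kinetic processes, and stationary Markov
chains, each killed on entering an absorber. Such a semigroup consists of
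positive contractions on every $L^q$. For $1<q<\infty$ we write $-A$ for its
generator on $L^q$ and $\Dom_q(A)$ for the domain. We put
$R_\lambda:=(\lambda+A)^{-1}$ and $Gf:=\sup_{\lambda>0}R_\lambda f$ for
$f\ge0$. A hat marks the same objects for $\{\wh P_t\}$.

The \emph{lifetime weight} is
\begin{align}\label{eq:W}
W:=\int_0^\infty a_\lambda\,\wh a_\lambda\dd\lambda,
\qquad\text{where}\quad a_\lambda:=1-\lambda R_\lambda\one .
\end{align}
If the two semigroups come from processes with lifetimes $\tau$ and
$\wh\tau$, then $a_\lambda(x)=\mathbb E_xe^{-\lambda\tau}$. Running the two
processes independently from $x$, we get
\begin{align}\label{eq:Wprob}
W(x)=\mathbb E_x\Big[\frac1{\tau+\wh\tau}\Big]
\ge\frac{p_1p_2}{\tau_{p_1}(x)+\wh\tau_{p_2}(x)},
\end{align}
where $\tau_{p_1}$ and $\wh\tau_{p_2}$ are the quantiles of levels $p_1$ and
$p_2$. The sum $\tau+\wh\tau$ is the full duration, from birth to death, of
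a trajectory passing through $x$.

\subsection{The Hardy principle and its optimality}

Let $q':=q/(q-1)$ and $C_q:=q(q')^q$, so that $C_2=8$. For $f\in L^2$, let
$\|f\|_{-1}\in[0,\infty]$ be the least $M$ such that
$|\langle f,v\rangle|\le M\langle\wh Av,v\rangle^{1/2}$ for all
$v\in\Dom_2(\wh A)$.

\begin{theorem}\label{thm:hardy}
Let $\{P_t\}$ be doubly sub-Markovian and let $1<q<\infty$.
\begin{itemize}
\item[\rm(i)] For every $u\in\Dom_q(A)$,
\[
\int|u|^qW\dm\le C_q\int|u|^{q-1}|Au|\dm .
\]
\item[\rm(ii)] For every $u\in\Dom_2(A)$, we have
$\int u^2W\dm\le8\|Au\|_{-1}^2$.
\item[\rm(iii)] Let $\mathfrak m(\mathsf X)<\infty$, and let
$V:\mathsf X\to[0,\infty)$ be any measurable function such that
$\int u^2V\dm\le\int|u||Au|\dm$ on $\Dom_2(A)$. Then
\[
\int\Phi(V)\dm\le36\int\Phi(W)\dm
\]
for every continuous nondecreasing concave $\Phi$ with $\Phi(0)=0$.
\end{itemize}
\end{theorem}

If $A$ is self-adjoint, then $\|Au\|_{-1}^2\le\langle Au,u\rangle$. Hence (ii)
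and \eqref{eq:Wprob} contain \cite[Theorem 1.1]{CXYYZ}, up to a numerical
factor. In general $\langle Au,u\rangle$ cannot be used on the right: for
uniform motion through $(0,1)$ we have $W=1$, while $\langle Au,u\rangle=0$
on test functions. Part (iii) says that $W$ is optimal for each individual
medium, not merely for the worst one.

The next theorem describes all Hardy weights. For measurable
$E\subset\mathsf X$, put
\[
\Capa(E):=\inf\{\|f\|_1:\ f\ge0,\ Gf\ge1\text{ a.e. on }E\}.
\]
For measurable $V:\mathsf X\to[0,\infty)$, let $\kappa(V)$, $H_q(V)$, and
$M_q(V)$ be the best constants in
\begin{align*}
\int_EV\dm&\le\kappa(V)\Capa(E)&&(\Capa(E)<\infty),\\
\int|u|^qV\dm&\le H_q(V)\int|u|^{q-1}|Au|\dm&&(u\in\Dom_q(A)),\\
\|G(Vh)\|_{L^q(V\mathfrak m)}&\le M_q(V)\|h\|_{L^q(V\mathfrak m)}&&(h\ge0).
\end{align*}

\begin{theorem}\label{thm:criterion}
For every doubly sub-Markovian semigroup, every $V$, and $1<q<\infty$,
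\[
\tfrac18\kappa(V)\le H_q(V)\le C_q\kappa(V)
\quad\text{and}\quad
\tfrac14\kappa(V)\le M_q(V)\le C_q\kappa(V).
\]
In particular, the class of Hardy weights does not depend on $q$ and is
unchanged by time reversal.
\end{theorem}

\subsection{Moving absorbers, kinetic equations, and singular values}

Write $x=(x^0,\dots,x^\ell)\in\R^N$ with $x^j\in\R^{n_j}$, and $z=(x,t)$.
A \emph{homogeneous Kolmogorov operator} is
\[
\cL=\Delta_0+\sB x\cdot\nabla-\partial_t,\qquad
(\sB x)^0=0,\quad(\sB x)^j=\sB_jx^{j-1},
\]
where each $\sB_j$ is surjective and the subscript $0$ indicates derivatives
in $x^0$. For $\ell=0$ this is the heat operator. The kinetic operator
$\Delta_v+v\cdot\nabla_y-\partial_t$ has $\ell=1$. Put
$Q:=\sum_j(2j+1)n_j$. The fundamental solution is
\[
\Gamma(z,z')=\gamma_{t-t'}\big(x'-e^{(t-t')\sB}x\big)\one_{\{t'<t\}},
\]
where $\gamma_s$ is a centered Gaussian density with
$\gamma_s(0)=c_0s^{-Q/2}$; see \cite{LP}.

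The capacity $\capa(E)$ of $E\subset\R^{N+1}$ is the supremum of the masses
of the measures $\mu\ge0$, compactly supported in $E$, with
$\Gamma\mu:=\int\Gamma(\cdot,z')\dd\mu(z')\le1$ everywhere. For $\ell=0$ it
is the thermal capacity. The \emph{past} and \emph{future heat balls} are
\[
\cH^-(z,r):=\{z':\Gamma(z,z')>c_0r^{-Q}\},\qquad
\cH^+(z,r):=\{z':\Gamma(z',z)>c_0r^{-Q}\}.
\]
Let $\Omega\subset\R^{N+1}$ be open, with absorber
$F:=\R^{N+1}\setminus\Omega$. For $z\in\Omega$ and $0<\alpha<1$, define
\[
\theta^\pm(z,r):=c_0r^{-Q}\capa\big(F\cap\cH^\pm(z,r)\big),\qquad
d^\pm_\alpha(z):=\inf\{r>0:\theta^\pm(z,r)>\alpha\}.
\]

\begin{theorem}\label{thm:main}
Let $\cL$ be a homogeneous Kolmogorov operator and let $1<q<\infty$.
\begin{itemize}
\item[\rm(i)] For every open $\Omega\subset\R^{N+1}$, all
$\alpha,\beta\in(0,1)$, and all $u\in C_{\rm c}^\infty(\Omega)$,
\begin{align}\label{eq:mainq}
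\int_\Omega\frac{|u|^q}{(d^-_\alpha)^2+(d^+_\beta)^2}\dd z
\le\frac{C_q}{\alpha\beta}\int_\Omega|u|^{q-1}|\cL u|\dd z .
\end{align}
If $\cL u=\operatorname{div}_0\mathbf F$ in $\mathcal D'(\Omega)$ with
$\mathbf F\in L^2(\Omega;\R^{n_0})$, then also
\begin{align}\label{eq:mainenergy}
\int_\Omega\frac{u^2}{(d^-_\alpha)^2+(d^+_\beta)^2}\dd z
\le\frac8{\alpha\beta}\int_\Omega|\mathbf F|^2\dd z .
\end{align}
Both inequalities hold, with constants $C_q$ and $8$, for the weight
$\int_0^\infty\theta^-\theta^+r^{-3}\dd r$.
\item[\rm(ii)] There are $c,\alpha_0>0$, depending only on $\cL$, such that
for all $\alpha,\beta\in(0,\alpha_0]$ there is a bounded open set on which
the best constant in \eqref{eq:mainq} is at least $c/(\alpha\beta)$.
\item[\rm(iii)] Neither distance can be omitted. For
$\cL=\partial_x^2-\partial_t$ and $\Omega=\{x+t>0\}\subset\R^2$, inequality
\eqref{eq:mainenergy} with the weight $(d^-_{1/3})^{-2}$ fails for every
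constant. The same is true of $(d^+_{1/3})^{-2}$ on $\{x-t>0\}$.
\end{itemize}
\end{theorem}

So the literal parabolic version of Maz'ya's question has a negative answer,
already for a wall moving at constant speed. The two-sided version has a
positive answer on every open set. Letting $\beta\to0$ or $\alpha\to0$ in (ii)
shows that \eqref{eq:mainq} has no universal one-sided version either.

Let $A_\Omega$ be the realization of $-\cL$ in $L^2(\Omega)$ obtained by
killing the diffusion on $F$; see Subsection \ref{s:kolm}. It is not
self-adjoint, and we measure its size by its singular values. Let
$\nu_\Omega(\lambda)$ be the supremum of the dimensions of the subspaces of
$\Dom_2(A_\Omega)$ on which $\|A_\Omega u\|_2\le\lambda\|u\|_2$. Let $B(z,r)$
denote the balls of the homogeneous distance attached to $\cL$. Call such a
ball \emph{$\alpha$-free} if $\capa(F\cap\overline{B(z,r)})\le\alpha r^Q$. Let
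$\mathcal N_\alpha(r)\le\infty$ be the largest number of disjoint
$\alpha$-free balls of radius $r$, and put
$r_\alpha:=\sup\{r:\mathcal N_\alpha(r)\ge1\}$.

\begin{theorem}\label{thm:singular}
There are $c,C,\alpha_0>0$, depending only on $\cL$ and the chosen distance,
such that for every nonempty open $\Omega\subset\R^{N+1}$,
$\alpha\in(0,\alpha_0]$, and $r>0$,
\[
c\,\nu_\Omega(c\alpha r^{-2})\le\mathcal N_\alpha(r)\le\nu_\Omega(Cr^{-2}).
\]
Consequently, the Green operator satisfies
$c\,r_\alpha^2\le\|G_\Omega\|_{2\to2}\le C\alpha^{-1}r_\alpha^2$, and
$A_\Omega$ has compact resolvent if and only if
$\mathcal N_\alpha(r)<\infty$ for every $r>0$.
\end{theorem}

Section \ref{s:cons} also contains a criterion for exponential decay in an
arbitrary open subset of phase space, a weighted dissipation estimate, and a
stability bound for attractive potentials.

\subsection{Earlier work and plan of the proofs}

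After \cite{CXYYZ}, the capacitary Hardy inequality was extended to nonlinear
and fractional energies by Chen, Frank, Xiao, Yang, Yuan, and Zhang
\cite{CFXYYZ}, and to weights integrated over all scales by Hara \cite{Hara}.
Hara's paper is the closest to this one. For Brownian motion it introduces the
weight $\int_0^\infty a_\lambda^2\dd\lambda$, identifies it as the expected
reciprocal of a sum of two independent exit times, and proves that it is a
Hardy weight comparable to the integrated squared capacity density. Thus
\eqref{eq:W} is Hara's weight in that case. Theorem \ref{thm:hardy}(iii) adds
that his weight is optimal on every open set of finite measure. The proofs in
\cite{CXYYZ,CFXYYZ,Hara} all start from an energy functional, as do the Hardy
inequalities for symmetric semigroups in \cite{BDK,Fitz}. The nonlinear
results of \cite{CFXYYZ,Hara} are not covered by ours.

For the Laplacian, the case $q=2$ of Theorem \ref{thm:criterion} is Maz'ya's
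criterion \cite{MazyaBook}, and our proof adapts his truncation method. The
role of the maximum principle in such criteria is due to Hansson
\cite{Hansson}, so we claim little novelty for the comparison of $\kappa$ with
$M_2$. Capacity and energy without symmetry are studied in
\cite{FS,GL,LMS,Pierre}. Heat balls appear in the Wiener criteria of
\cite{EG,Garofalo}. The self-adjoint models for Theorem \ref{thm:singular}
are due to Molchanov \cite{Molchanov}, Rozenblum \cite{Rozenblum}, and Maz'ya
and Shubin \cite{MSAnn,MSDrum}.

The main new step is the bound $\int_EW\dm\le\Capa(E)$. The picture behind it
is that every complete trajectory spreads one unit of mass uniformly over its
life. The resulting density is $W$, and a set can receive mass only from the
trajectories that hit it. Section \ref{s:principle} gives a proof that uses
only the resolvent identity, and deduces Theorems \ref{thm:hardy} and
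\ref{thm:criterion}. Section \ref{s:prelim} collects the tools.
Section \ref{s:killing} proves Theorem \ref{thm:main}(i),
Section \ref{s:sharp} proves parts (ii) and (iii), and Section \ref{s:cons}
proves Theorem \ref{thm:singular}.

We do not claim that the numerical constants are best possible. For
\eqref{eq:mainenergy}, we know that the order $(\alpha\beta)^{-1}$ is optimal
only when $\alpha=\beta$ and $\cL$ is the heat operator with $N\ge3$; see
Remark \ref{rem:static}.

\subsection{Notation}

Functions are real-valued, $\langle f,g\rangle:=\int fg\dm$, and
$s_+:=\max\{s,0\}$. We use $\inf\emptyset=\infty$ and $1/\infty=0$. Functions
on $\Omega$ are extended by zero, and $|E|$ is Lebesgue measure. The letters
$c$ and $C$ denote positive constants that depend only on $\cL$ and the chosen
distance. They may change between occurrences.

\section{Resolvents and capacities}\label{s:prelim}

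\subsection{Absorption functions and truncation}

The resolvents extend by monotone convergence to nonnegative measurable
functions, and $\langle R_\lambda f,g\rangle=\langle f,\wh R_\lambda g\rangle$
for such functions. The resolvent identity gives, for $\lambda,\mu>0$,
\[
a_\lambda-a_\mu=(\mu-\lambda)R_\lambda a_\mu
\quad\text{and}\quad R_\lambda a_\mu=R_\mu a_\lambda .
\]
Hence $\lambda\mapsto a_\lambda$ is nonincreasing and locally Lipschitz in
$L^\infty$. We fix a version with values in $[0,1]$ that is continuous and
nonincreasing in $\lambda$ at every point. The same identities give
\begin{gather}
\lambda Ga_\lambda=\sup_{\mu>0}\lambda R_\lambda a_\mu\le1,\label{eq:Ga}\\
\mu a_\mu-\lambda a_\lambda=(\mu-\lambda)(a_\mu-\lambda R_\lambda a_\mu).
\label{eq:incr}
\end{gather}
The resolvent identity also shows that $\lambda R_\lambda Gf\le Gf$ for
$f\ge0$. All of this holds with hats as well.

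The next lemma is a form of Kato's inequality.

\begin{lemma}\label{lem:trunc}
Let $1<q<\infty$, $g\in L^q$, $\varepsilon,s>0$, and $u=R_\varepsilon g$. Then
\[
(|u|-s)_+\le R_\varepsilon\big(|g|\one_{\{|u|>s\}}\big).
\]
In particular, if $|u|\le s$ a.e. on $\{g\ne0\}$, then $|u|\le s$ a.e.
\end{lemma}

\begin{proof}
Put $T:=kR_{k+\varepsilon}$ and $w:=(|u|-s)_+$. Then $k(u-Tu)=Tg$ and
$kR_\varepsilon(I-T)=T$. Since $T\one\le1$, we have $|Tu|\le Tw+s$. Thus
$w-Tw\le|u-Tu|$ on $\{|u|>s\}$, while $w-Tw\le0$ elsewhere. Applying
$kR_\varepsilon$ gives $Tw\le R_\varepsilon(|Tg|\one_{\{|u|>s\}})$. Finally,
$T\to I$ strongly in $L^q$ as $k\to\infty$.
\end{proof}

\subsection{Kolmogorov diffusions and their capacity}\label{s:kolm}

The law $z\circ z':=(e^{-t'\sB}x+x',t+t')$ makes $\R^{N+1}$ a group on which
Lebesgue measure is bi-invariant. The dilations
$(x,t)\mapsto(rx^0,r^3x^1,\dots,r^{2\ell+1}x^\ell,r^2t)$ are automorphisms.
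The operator $\cL$ is left invariant and homogeneous of degree $2$, and
$\Gamma(z,z')$ is a function of $z^{-1}\circ z'$, homogeneous of degree $-Q$
\cite{LP}. Therefore $\capa$ is left invariant and homogeneous of degree $Q$.
We fix a continuous left invariant distance that is homogeneous of degree one;
such a distance exists by \cite{HS}. The kernel $\Gamma$ is lower
semicontinuous and is smooth off the diagonal.

The diffusion generated by $\cL$ is $Z_s=(X_s,t-s)$, where $X$ has transition
density $\gamma_s(y-e^{s\sB}x)$. Since $\det e^{s\sB}=1$, this kernel has
integral one in each variable. Its transpose is the kernel associated with
$-\sB$. So, with Lebesgue measure as initial law, the time reversal of $Z$ is
the diffusion $\wh Z$ generated by $\cL^*$. Let $\tau$ and $\wh\tau$ be their
exit times from $\Omega$. Then
$P_s^\Omega f(z):=\mathbb E_z[f(Z_s);s<\tau]$ is a doubly sub-Markovian
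semigroup on $L^2(\Omega)$, and its adjoint is given by $\wh Z$. We denote its
generator by $-A_\Omega$. By It\^o's formula,
$C_{\rm c}^\infty(\Omega)\subset\Dom_q(A_\Omega)$ and $A_\Omega=-\cL$ there.

The following facts are classical; compare \cite[Chapter VI]{BG}. We include
the short proof. Let $h_K(z)$ be the probability that $Z$, started at $z$,
ever lies in $K$.

\begin{lemma}\label{lem:cap}
Let $K$ be compact. There is a measure $\mu_K$ on $K$ of mass $\capa(K)$ such
that $h_K=\Gamma\mu_K$ off $K$. Moreover $\int h_K(x,T)\dd x\le\capa(K)$ for
every $T$, with equality if $K\subset\{t<T\}$. The corresponding statements
hold for $\wh Z$ and the transposed kernel, with the same number $\capa(K)$.
\end{lemma}

\begin{proof}
Let $\mu$ be a measure on $K$ with $\Gamma\mu\le1$. Off $K$ the function
$\Gamma\mu$ is smooth and annihilated by $\cL$, and it vanishes at times
earlier than $K$. Stop $Z$ on entering a closed neighborhood of $K$, apply
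It\^o's formula, and shrink the neighborhood. This gives $\Gamma\mu\le h_K$
off $K$.

Next, let $U$ be a bounded open neighborhood of $K$ and put
$h:=1-\mathbb E_\cdot\exp(-k\int_0^\infty\one_U(Z_s)\dd s)$. By the Markov
property, $h$ is the potential of the measure $k\one_U(1-h)\dd z$. These
measures have bounded mass, because $\Gamma(z_*,\cdot)$ is bounded below on
$U$ for a sufficiently late point $z_*$. Take weak limits, first as
$k\to\infty$ and then as $U$ shrinks to $K$. We obtain a measure $\mu_K$ on
$K$ with $\Gamma\mu_K\le1$ everywhere, by lower semicontinuity, and with
$\Gamma\mu_K=h_K$ off $K$.

If $K\subset\{t<T\}$, then $\int\Gamma\mu(x,T)\dd x=\mu(K)$ for all $\mu$ on
$K$. Hence $\capa(K)=\mu_K(K)=\int h_K(x,T)\dd x$. By the Markov property and
the invariance of Lebesgue measure, this integral is nondecreasing in $T$.
For large $T$ it is the measure of the set of paths that hit $K$ while
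crossing a time slab containing $K$. That quantity is unchanged by time
reversal.
\end{proof}

We shall also approximate $F$ by soft absorbers. Write $A_0$ and $R^0_\lambda$
for the operators of the whole space. The Schwartz class is invariant under
the semigroup, so it is a core for $A_0$. Therefore, if $v\in\Dom_2(A_0)$ and
$\zeta\in C_{\rm c}^\infty$, then $\zeta v\in\Dom_2(A_0)$ and
\begin{align}\label{eq:energy}
\langle A_0v,v\rangle=\|\nabla_0v\|_2^2,\qquad
A_0(\zeta v)=\zeta A_0v-2\nabla_0\zeta\cdot\nabla_0v-v\cL\zeta .
\end{align}
The first identity holds for $\wh A_0$ too. Choose increasing compact sets
$K_j\subset\Omega$ whose interiors exhaust $\Omega$, and put
$b_{j,k}:=k(1-\one_{K_j})$ and $R^{j,k}:=(1+A_0+b_{j,k})^{-1}$.

\begin{lemma}\label{lem:soft}
On $L^2(\R^{N+1})$, the strong limits $R^j:=\lim_kR^{j,k}$ and
$\lim_jR^j=R_1^\Omega$ exist, and the adjoints converge strongly as well. The
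functions $R^jg$ and $(R^j)^*g$ vanish off $K_j$. Moreover,
$\|b_{j,k}R^{j,k}\|_{1\to1}\le1$.
\end{lemma}

\begin{proof}
Paths are continuous and the complement of $K_j$ is open. So, for $s>0$, the
Feynman--Kac factor $\exp(-\int_0^sb_{j,k}(Z_\sigma)\dd\sigma)$ decreases in
$k$ to the indicator of $\{Z_{[0,s]}\subset K_j\}$. This indicator increases
in $j$ to $\one_{\{s<\tau\}}$. The same holds for $\wh Z$, and the limits
follow by dominated convergence. The last bound is dual to
$(R^{j,k})^*b_{j,k}\le1$, which is immediate from the Feynman--Kac formula.
\end{proof}

\section{A weak-type principle for irreversible semigroups}\label{s:principle}

\begin{proposition}\label{prop:weak}
For every doubly sub-Markovian semigroup and every measurable set $E$,
\[
\int_EW\dm\le\Capa(E).
\]
\end{proposition}

\begin{proof}
Let $f\ge0$ be integrable with $Gf\ge1$ on $E$, and put $v:=\min\{Gf,1\}$.
Then $\lambda R_\lambda v\le v$. On $E$ we have $v=1$, so
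\begin{align}\label{eq:defect}
v-\lambda R_\lambda v\ge a_\lambda\one_E .
\end{align}
Define $\psi(\lambda):=\lambda\langle v,\wh a_\lambda\rangle$. By
\eqref{eq:Ga} for the adjoint semigroup,
\[
0\le\psi(\lambda)\le\langle Gf,\lambda\wh a_\lambda\rangle
=\langle f,\lambda\wh G\wh a_\lambda\rangle\le\|f\|_1 .
\]
In particular, all the pairings below are finite. For $\lambda<\mu$,
\eqref{eq:incr} for the adjoint semigroup and \eqref{eq:defect} give
\[
\psi(\mu)-\psi(\lambda)
=(\mu-\lambda)\langle v-\lambda R_\lambda v,\wh a_\mu\rangle
\ge(\mu-\lambda)\int_Ea_\mu\wh a_\mu\dm .
\]
Sum this over $(\lambda,\mu)=(k\delta,(k+1)\delta)$ for $k\ge1$. Since
$a_\lambda\wh a_\lambda$ is nonincreasing, we obtain
$\int_E\int_{2\delta}^\infty a_\lambda\wh a_\lambda\dd\lambda\dm\le\|f\|_1$.
Now let $\delta\to0$ and take the infimum over $f$.
\end{proof}

If $f\in L^1\cap L^2$ is strictly positive, then so is $Gf$, because
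$\lambda R_\lambda f\to f$ as $\lambda\to\infty$. Hence $W$ is finite a.e.,
and $\kappa(W)\le1$.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
\emph{Step 1: $H_q\le C_q\kappa$.} Let $\kappa<\infty$, $g\in L^q$, and
$u=R_\varepsilon g$. On $\{|u|>q's\}$ we have $(|u|-s)_+>s/(q-1)$. So
Lemma \ref{lem:trunc} and the definition of $\Capa$ give
\[
\frac s{q-1}\int_{\{|u|>q's\}}V\dm\le\kappa\int_{\{|u|>s\}}|g|\dm .
\]
Multiplying by $s^{q-2}$ and integrating over $s>0$, we get
\begin{align}\label{eq:strong}
\int|u|^qV\dm\le C_q\kappa\int|u|^{q-1}|g|\dm .
\end{align}
For $u\in\Dom_q(A)$, take $g=Au+\varepsilon u$ and let $\varepsilon\to0$.

\emph{Step 2: $M_q\le C_q\kappa$ and $M_q\le2H_q$.} By monotone convergence it
suffices to estimate $u=R_\varepsilon g$, where $g=Vh\ge0$ belongs to $L^q$.
The first bound follows from \eqref{eq:strong} and H\"older's inequality in
$L^q(V\mathfrak m)$. For the second, note that
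$\langle Au,u^{q-1}\rangle\ge0$, because the semigroup contracts $L^q$. Hence
$\varepsilon\int u^q\le\int u^{q-1}g$, and so
\[
\int u^qV\dm\le H_q\int u^{q-1}|g-\varepsilon u|\dm\le2H_q\int u^{q-1}hV\dm .
\]
H\"older's inequality again gives the bound.

\emph{Step 3: $\kappa\le4M_q$.} By exhaustion we may assume that $E$ has finite
measure and that $V$ is bounded on $E$. Put $g:=V\one_E$. By H\"older's
inequality, $\langle g,\wh Gg\rangle=\langle Gg,g\rangle\le M_q\|g\|_1$. Fix
$s>2M_q$ and put $g':=g\one_{\{\wh Gg\le s\}}$. By Chebyshev's inequality,
$\|g'\|_1\ge\frac12\|g\|_1$. Lemma \ref{lem:trunc} for the adjoint semigroup
gives $\wh R_\varepsilon g'\le s$ for all $\varepsilon$, so $\wh Gg'\le s$. If
$f\ge0$ and $Gf\ge1$ on $E$, then
\[
\tfrac12\int_EV\dm\le\langle Gf,g'\rangle=\langle f,\wh Gg'\rangle\le s\|f\|_1 .
\]
This proves Step 3.

The three steps give the stated inequalities. Invariance under time reversal
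follows because $M_2=\wh M_2$ by duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hardy}]
Part (i) follows from Proposition \ref{prop:weak} and
Theorem \ref{thm:criterion}. These also give $M_2(W)\le8$.

For (ii), put $h:=u\one_{\{W\le k\}}$, $Y:=\int h^2W\dm<\infty$, and
$v:=\wh R_\varepsilon(Wh)$. Then
\[
\langle\wh Av,v\rangle+\varepsilon\|v\|_2^2=\langle Wh,v\rangle
\le\langle G(W|h|),W|h|\rangle\le8Y,
\]
and both terms on the left are nonnegative. Therefore
\[
Y=\langle u,Wh\rangle=\langle Au,v\rangle+\varepsilon\langle u,v\rangle
\le\big(\|Au\|_{-1}+\sqrt\varepsilon\|u\|_2\big)\sqrt{8Y}.
\]
Let $\varepsilon\to0$ and then $k\to\infty$.

For (iii), put $I(\lambda):=\lambda\int a_\lambda\dm=\lambda\int\wh a_\lambda\dm$.
By \eqref{eq:incr}, $I(\mu)-I(\lambda)=(\mu-\lambda)\langle a_\mu,\wh a_\lambda\rangle$.
Since $I(0+)=0$, it follows that
\begin{align}\label{eq:I}
I(\lambda)=\int\!\!\int_0^\lambda a_s\wh a_s\dd s\dm\le\int\min\{W,\lambda\}\dm .
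\end{align}
Because $A(1-a_\lambda)=\lambda a_\lambda$, we have
\[
1-a_\lambda=R_\varepsilon[\lambda a_\lambda+\varepsilon(1-a_\lambda)]
\le G(\lambda a_\lambda+\varepsilon)
\]
for every $\varepsilon>0$. Hence $\Capa\{a_\lambda\le\frac12\}\le2I(\lambda)$,
and the same holds with hats. The hypothesis says that $H_2(V)\le1$. Steps 2
and 3 above then give $M_2(V)\le2$ and $\kappa(V),\wh\kappa(V)\le8$. So the
integral of $V$ over each of $\{a_\lambda\le\frac12\}$ and
$\{\wh a_\lambda\le\frac12\}$ is at most $16I(\lambda)$. Outside these two sets,
$\lambda\le4\int_0^\lambda a_s\wh a_s\dd s$. Using \eqref{eq:I}, we conclude that
\[
\int\min\{V,\lambda\}\dm\le36I(\lambda)\le36\int\min\{W,\lambda\}\dm .
\]
Every admissible $\Phi$ is an increasing limit of positive combinations of the
functions $\min\{\cdot,\lambda\}$. This proves (iii).
\end{proof}

\section{Capacitary killing in the past and in the future}\label{s:killing}

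\begin{lemma}\label{lem:kill}
For $z\in\Omega$ and $r>0$,
\[
\mathbb P_z(\tau\le r^2)\ge\theta^-(z,r)\quad\text{and}\quad
\mathbb P_z(\wh\tau\le r^2)\ge\theta^+(z,r).
\]
\end{lemma}

\begin{proof}
Let $K\subset F\cap\cH^-(z,r)$ be compact. By Lemma \ref{lem:cap},
$h_K(z)=\Gamma\mu_K(z)\ge c_0r^{-Q}\capa(K)$. Since
$\Gamma(z,z')\le c_0(t-t')^{-Q/2}$, every $z'\in K$ satisfies $t-t'<r^2$. So a
path that hits $K$ is absorbed before time $r^2$. Take the supremum over $K$.
The proof for $\wh Z$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(i)}]
A compact subset of a heat ball stays inside it when the center and the radius
change slightly. So $\theta^\pm$ are lower semicontinuous, and $d^\pm_\alpha$
are Borel functions. By Lemma \ref{lem:kill} and the right continuity of
distribution functions,
$\mathbb P_z(\tau\le(d_\alpha^-)^2)\ge\alpha$ and
$\mathbb P_z(\wh\tau\le(d_\beta^+)^2)\ge\beta$. By independence,
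\[
W\ge\frac{\alpha\beta}{(d^-_\alpha)^2+(d^+_\beta)^2}
\quad\text{and}\quad
W\ge\mathbb E\frac1{2\max\{\tau,\wh\tau\}}
\ge\int_0^\infty\theta^-\theta^+\frac{\mathrm dr}{r^3}.
\]
In view of Theorem \ref{thm:hardy}(i) and (ii), it remains to show that
$\|\cL u\|_{-1}\le\|\mathbf F\|_2$.

Let $v\in\Dom_2(\wh A_\Omega)$, $g:=v+\wh A_\Omega v$, and
$v_{j,k}:=(R^{j,k})^*g$. By \eqref{eq:energy},
$\|\nabla_0v_{j,k}\|_2^2\le\langle g-v_{j,k},v_{j,k}\rangle$. By
Lemma \ref{lem:soft} and weak lower semicontinuity, the same inequality holds
for $v_j:=(R^j)^*g$. This function has compact support in $\Omega$, so its
mollifications are test functions. Therefore
\[
|\langle\cL u,v_j\rangle|\le\|\mathbf F\|_2\langle g-v_j,v_j\rangle^{1/2}.
\]
Letting $j\to\infty$ gives
$|\langle\cL u,v\rangle|\le\|\mathbf F\|_2\langle\wh A_\Omega v,v\rangle^{1/2}$.
\end{proof}

\begin{remark}\label{rem:static}
Let $\cL$ be the heat operator, $N\ge3$, and $\Omega=D\times\R$. If $\mu$ is a
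Newtonian equilibrium measure, then $\Gamma(\mu\otimes\mathrm dt)\le1$. So
$\theta^\pm(z,Cr)$ are at least $c$ times the Newtonian capacity density of
$\R^N\setminus D$ in the ball of radius $r$ about $x$. Apply
\eqref{eq:mainenergy} to $u(x)\chi(t/T)$, with
$\mathbf F=\chi\nabla u+T^{-1}\chi'\nabla(-\Delta)^{-1}u$, and let
$T\to\infty$. This recovers \cite[Theorem 1.3(i)]{CXYYZ}, with a constant
$C\alpha^{-2}$. By \cite[Theorem 1.3(ii)]{CXYYZ} this order is optimal, so it
is optimal in \eqref{eq:mainenergy} for $\alpha=\beta$.
\end{remark}

\section{Stacked screens and the sharp product law}\label{s:sharp}

\subsection{A hierarchy of thin screens}

We begin with a porous screen of density about $\alpha$ that exists for a
single instant. We delay a fraction about $\beta/\alpha$ of it by a short time.
Points between the two layers then see density $\alpha$ in the past and $\beta$
in the future. This can be repeated on about $1/\beta$ scales before the layers
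shield one another, and the total area never changes.

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(ii)}]
Assume first that $\beta\le\alpha$.

\emph{Step 1: the construction.} For $x\in[0,1]^N$, $0<r\le1$, and
$s\in[r^2/3,2r^2/3]$, consider the ellipsoids
\begin{align*}
E^-(x,r,s)&:=\{y:\gamma_s(y-e^{s\sB}x)>\tfrac{11}{10}c_0r^{-Q}\},\\
E^+(x,r,s)&:=\{y:\gamma_s(x-e^{s\sB}y)>\tfrac{11}{10}c_0r^{-Q}\}.
\end{align*}
Since $(3/2)^{1/2}>11/10$, scaling gives $c_1,C_1>0$, depending only on $\cL$,
such that they have volume at least $c_1r^Q$ and lie within Euclidean distance
$C_1r$ of $x$. Put
\[
\sigma:=\frac{32\alpha}{c_0c_1},\quad \eta:=\frac\beta{2\alpha},\quad
m:=\Big\lfloor\frac1{8\sigma}\Big\rfloor,\quad
L:=\Big\lfloor\frac m{2\eta}\Big\rfloor,\quad
J:=\Big\lceil\frac1\sigma\Big\rceil .
\]
We choose $\alpha_0$ so that $\sigma\le\frac18$. Then $m\ge1$ and
$JL\ge c/(\alpha\beta)$.

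We now choose $r_1,N_1,r_2,N_2,\dots,r_L,N_L,N_{L+1}$, in this order. Each $r_k$
is small and each integer $N_k$ is large, in terms of $\alpha$, $\beta$, and all
earlier choices. We require $4Jr_1^2\le1$ and $r_{k+1}\le r_k/10$, and set
$r_{L+1}:=0$. Finitely many further requirements appear below.

Let $y_1$ be the first coordinate of $y\in[0,1]^N$. Put $\xi_k(y):=1$ if the
fractional part of $N_ky_1$ is less than $\eta$, and $\xi_k(y):=0$ otherwise.
Let $S\subset[0,1]^N$ be the set where the fractional part of $N_{L+1}y_1$ is
less than $\sigma$. Put $T_k:=\sum_{i\le k}r_i^2\xi_i$. Let $\mu$ be the image,
under $y\mapsto(y,T_L(y))$, of Lebesgue measure on
\[
\{y\in S:\xi_1(y)+\dots+\xi_L(y)\le2m\}.
\]
Its support $F_0$ is a finite union of closed boxes, each lying in a hyperplane
$\{t=\mathrm{const}\}$, of total $N$-dimensional volume at most $\sigma$. The
heights of these layers are ordered lexicographically by their digits.

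For bounded $1$-periodic $\phi$, we have
$\int g(y)\phi(ny_1)\dd y\to\int_0^1\phi\cdot\int g$ as $n\to\infty$, uniformly
for $g$ in a relatively compact subset of $L^1([0,1]^N)$. Applying this
successively, we can arrange the following \emph{averaging property}. Against
any relatively compact family fixed before $N_k$ is chosen, the functions
$\xi_k,\dots,\xi_L,\one_S$ integrate like independent Bernoulli variables with
means $\eta,\dots,\eta,\sigma$, up to any prescribed error. For such variables
$L\eta\le m/2$, so any block of digits has fewer than $m$ ones with probability
at least $\frac12$.

\emph{Step 2: $\Gamma\mu\le2$.} Values of $\Gamma\mu$ at times later than $1$
are averages of its values at time $1$. So let $z=(x,t)$ with $t\le1$. We may
assume that some layer lies strictly below $t$. Let $\omega$ be the digit
sequence of the highest such layer. That layer contributes at most $1$ to
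$\Gamma\mu(z)$.

The digits of any lower layer first differ from $\omega$ at an index $k$ with
$\omega_k=1$, and there are at most $2m$ such indices. For a given $k$, these
layers have heights in $[t_k,t_k+2r_{k+1}^2]$, where
$t_k:=\sum_{i<k}\omega_ir_i^2\le t-r_k^2$. The function
$\gamma_s(y-e^{s\sB}x)$ is uniformly continuous on the set $x\in\R^N$,
$y\in[0,1]^N$, $r_k^2/2\le s\le1$. If $r_{k+1}$ is small, replacing all these
heights by $t_k$ therefore changes $\Gamma$ by at most $\sigma$. So their
contribution is at most
\[
\sigma+\int_S\Gamma(z,(y,t_k))\dd y\le3\sigma,
\]
by the averaging property for $N_{L+1}$. Altogether
$\Gamma\mu(z)\le1+6m\sigma\le2$. Consequently
\begin{align}\label{eq:caplower}
\capa(F_0\cap O)\ge\tfrac12\mu(O)\quad\text{for every open set }O .
\end{align}

\emph{Step 3: each scale contributes a fixed amount.} For $1\le k\le L$, let
$X_k$ be the set of $x\in[0,1]^N$ such that $\sum_{i<k}\xi_i(x)<m$ and $x$ is
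farther than $C_1r_k$ from the boundary of the cube and from all jumps of
$\xi_1,\dots,\xi_{k-1}$. By the averaging property, $|X_k|\ge\frac14$ if $r_k$
is small. Put
\[
U_k:=\{(x,t):x\in X_k,\ \tfrac13r_k^2<t-T_{k-1}(x)<\tfrac23r_k^2\}.
\]
Since $r_{k+1}\le r_k/10$, these sets are disjoint, and their times stay a
positive distance from all the heights of $F_0$.

Fix $z=(x,t)\in U_k$ and put $s:=t-T_{k-1}(x)$. On the ellipsoids
$E^-:=E^-(x,r_k,s)$ and $E^+:=E^+(x,r_k,r_k^2-s)$, the first $k-1$ digits agree
with those of $x$. If $r_{k+1}$ is small, uniform continuity gives
\begin{align*}
(y,T_L(y))&\in\cH^-(z,r_k)&&\text{when }y\in E^-\text{ and }\xi_k(y)=0,\\
(y,T_L(y))&\in\cH^+(z,r_k)&&\text{when }y\in E^+\text{ and }\xi_k(y)=1 .
\end{align*}
Such a point $y$ is retained in the definition of $\mu$ if it lies in $S$ and
has at most $m$ ones among its later digits. The indicators of the ellipsoids
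form a relatively compact family in $L^1$ that is fixed before $N_k$. So the
averaging property gives
\[
\mu(\cH^-(z,r_k))\ge\tfrac14\sigma(1-\eta)c_1r_k^Q,\qquad
\mu(\cH^+(z,r_k))\ge\tfrac14\sigma\eta c_1r_k^Q .
\]
By \eqref{eq:caplower}, any absorber containing $F_0$ has
$\theta^-(z,r_k)\ge2\alpha$ and $\theta^+(z,r_k)\ge2\beta$. Thus
$d^-_\alpha,d^+_\beta\le r_k$ on $U_k$, and
\begin{align}\label{eq:gain}
\int_{U_k}\frac{\mathrm dz}{(d^-_\alpha)^2+(d^+_\beta)^2}\ge\frac1{24}.
\end{align}

\emph{Step 4: the test function.} Let $F_1\subset[0,1]^{N+1}$ be the union of
the time translates of $F_0$ by $4jr_1^2$, $0\le j<J$. Put
$\Omega:=(-2,3)^{N+1}\setminus F_1$. Let $t_i$ run over the heights of $F_1$.
Choose $\psi_i\in C_{\rm c}^\infty((-1,2)^N)$ with values in $[0,1]$, equal to
one near the slice of $F_1$ at $t_i$, and with
$\sum_i\int\psi_i\le2J\sigma\le4$. Fix two more cutoffs with values in $[0,1]$:
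a function $\zeta\in C_{\rm c}^\infty((-2,3)^{N+1})$ equal to one on
$[-1,2]^{N+1}$, and a function $\chi\in C_{\rm c}^\infty(\R)$ equal to one near
$0$ with $\int|\chi'|=2$. Put
\[
u_\varepsilon(x,t):=\zeta(x,t)-\sum_i\psi_i(x)\chi\big((t-t_i)/\varepsilon\big).
\]
For small $\varepsilon$ we have $u_\varepsilon\in C_{\rm c}^\infty(\Omega)$ and
$0\le u_\varepsilon\le1$, and $u_\varepsilon=1$ on all $JL$ disjoint translates
of the sets $U_k$. By \eqref{eq:gain}, the left side of \eqref{eq:mainq} is at
least $JL/24\ge c/(\alpha\beta)$. The spatial derivatives of the sum are
$O(\varepsilon)$ in $L^1$, and its time derivative has $L^1$ norm at most $8$.
Hence
\[
\limsup_{\varepsilon\to0}\int u_\varepsilon^{q-1}|\cL u_\varepsilon|\dd z
\le\|\cL\zeta\|_1+8 .
\]
This proves the claim when $\beta\le\alpha$.

If $\alpha<\beta$, carry out the construction for the operator with matrix
$-\sB$, with $\alpha$ and $\beta$ exchanged, and reflect $t\mapsto-t$. This
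exchanges past and future heat balls and, by Lemma \ref{lem:cap}, preserves
capacity. The last estimate does not depend on the signs of the first-order
terms.
\end{proof}

\subsection{A uniformly moving wall}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(iii)}]
Let $y:=x+t\ge2$ and $r:=4\sqrt y$. The slice of $\cH^-(z,r)$ at time $t-r^2/2$
is the interval $|x'-x|<r\sqrt{\log2}$, and it lies in $F$. Lebesgue measure on
this interval has potential at most one. So
$\theta^-(z,r)\ge\sqrt{(\log2)/\pi}>\frac13$, and $(d^-_{1/3})^2\le16y$.

Let $\phi$ be smooth, with $\phi=0$ on $(-\infty,1]$ and $\phi=1$ on
$[2,\infty)$. Let $\psi\in C_{\rm c}^\infty(\R^2)$ satisfy $\partial_x\psi=1$ on
$[-1,1]^2$. For large $R$, put
\[
\psi_R(x,t):=R\psi(x/R,t/R^2),\qquad u:=\phi(x+t)\,\partial_x\psi_R .
\]
Then $u\in C_{\rm c}^\infty(\Omega)$, and $u=1$ when $0<x<R$ and $2<y<R^2$.
Hence $\int u^2(d^-_{1/3})^{-2}\ge cR\log R$.

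On the other hand, $\cL u=\partial_x\mathbf F$ with
\[
\mathbf F:=\partial_xu-\partial_t\psi_R
+\partial_t\int_x^\infty\big(\phi(x'+t)-1\big)\partial_x\psi_R(x',t)\dd x' .
\]
In $\Omega$, this function is $O(1)$ on the strip $0<y<2$, $|x|\le CR$, which
has area $O(R)$. Elsewhere in $\Omega$ it is $O(1/R)$ and supported in a set of
area $O(R^3)$. So $\int_\Omega|\mathbf F|^2\le CR$, and the inequality fails as
$R\to\infty$. Reflecting $t\mapsto-t$ and changing the signs of the last two
terms of $\mathbf F$ gives the second assertion.
\end{proof}

\section{Singular values, kinetic decay, and stability}\label{s:cons}

\subsection{Counting singular values}

The upper bound needs a smoothing estimate that does not depend on the
absorber. For $\delta>0$, take a maximal $\delta$-separated set $\{w_i\}$ and a
Borel partition of $\R^{N+1}$ into cells $D_i$ with
$B(w_i,\delta/2)\subset D_i\subset\overline{B(w_i,\delta)}$. Let $S_\delta$
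replace a function by its mean on each cell.

\begin{lemma}\label{lem:smooth}
There is $\delta>0$ such that $\|(I-S_\delta)R_1^\Omega\|_{2\to2}\le\frac14$
for every open set $\Omega$.
\end{lemma}

\begin{proof}
The kernel of $R_1^0$ has the form $\mathsf k(z^{-1}\circ z')$ with
$\mathsf k\in L^1$. For any $\phi$, the quantity $|\phi(z)-S_\delta\phi(z)|$ is
at most $C$ times the mean of $|\phi(z)-\phi(z\circ w)|$ over $w\in B(0,3\delta)$.
Hence
\[
\|(I-S_\delta)R_1^0\|_{1\to1}\le
C\sup_{w\in B(0,3\delta)}\|\mathsf k(w^{-1}\circ\cdot)-\mathsf k\|_1
=:\omega(\delta),
\]
and $\omega(\delta)\to0$ as $\delta\to0$. Now
$R^{j,k}=R_1^0(I-b_{j,k}R^{j,k})$. By Lemma \ref{lem:soft}, the operator
$(I-S_\delta)R^{j,k}$ has norm at most $2\omega(\delta)$ on $L^1$. Its norm on
$L^\infty$ is at most $2$, so its norm on $L^2$ is at most
$2\omega(\delta)^{1/2}$. This bound passes to the strong limit.
\end{proof}

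\begin{proof}[Proof of Theorem \ref{thm:singular}]
By dilation we may take $r=1$.

\emph{The first inequality.} Assume that $\mathcal N_\alpha(1)<\infty$, and
choose a maximal disjoint family of $\alpha$-free balls $B(z_i,1)$. The center
of every $\alpha$-free unit ball is then within distance $2$ of some $z_i$. Heat
balls are open, so by dilation there are fixed $\rho$ and $w_*$ with
$\overline{B(w_*,1)}\subset\cH^+(0,\rho)$. Let $U$ be the union of the balls
$B(z_i,3+\operatorname{dist}(0,w_*))$.

If $z\in\Omega\setminus U$, then $B(z\circ w_*,1)$ is not $\alpha$-free, so
$\theta^+(z,\rho)\ge c\alpha$. By Lemma \ref{lem:kill}, $\wh a_1\ge c\alpha$ on
$\Omega\setminus U$. By \eqref{eq:Ga}, $\wh G\one_{\Omega\setminus U}\le C/\alpha$.
If $f\ge0$ and $Gf\ge1$ on $E$, it follows that
$|E\setminus U|\le\langle f,\wh G\one_{\Omega\setminus U}\rangle\le C\alpha^{-1}\|f\|_1$.
Thus $\kappa(\one_{\Omega\setminus U})\le C/\alpha$, and
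Theorem \ref{thm:criterion} gives
\begin{align}\label{eq:outside}
\int_{\Omega\setminus U}u^2\dd z\le\frac C\alpha\|u\|_2\|A_\Omega u\|_2,
\qquad u\in\Dom_2(A_\Omega).
\end{align}

At most $C\mathcal N_\alpha(1)$ of the cells in Lemma \ref{lem:smooth} meet $U$.
Suppose that $u$ has mean zero on each of them and that
$\|A_\Omega u\|_2\le\lambda\|u\|_2$ with $\lambda\le1$. On $U$ we have
$u=(I-S_\delta)R_1^\Omega(u+A_\Omega u)$, so $\|u\one_U\|_2\le\frac12\|u\|_2$.
Together with \eqref{eq:outside}, this gives
$\|u\|_2^2\le(\frac14+C\lambda/\alpha)\|u\|_2^2$. For $\lambda=c\alpha$ with $c$
small, it forces $u=0$. Therefore $\nu_\Omega(c\alpha)\le C\mathcal N_\alpha(1)$.

\emph{The second inequality.} Let $B$ be an $\alpha$-free unit ball. It suffices
to find $u\ne0$ with $\|A_\Omega u\|_2\le C\|u\|_2$ such that $u$ and
$A_\Omega u$ both vanish off $B$. Indeed, the functions belonging to disjoint
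balls then span a subspace with the same bound.

By translation, $B=B(0,1)$. Put $B':=B(0,\frac12)$, $K:=F\cap\overline B$, and
$v:=R_1^\Omega\one_B$. Choose $s_0>0$ with
$\mathbb P_0(Z_{[0,s_0]}\subset B')\ge\frac12$. Then
$v\ge(1-e^{-s_0})(\frac12-h_K)$ on $B'$. By Lemma \ref{lem:cap},
$\int_{B'}h_K\le C\alpha$. Hence $\|v\one_{B'}\|_2\ge c$ if $\alpha_0$ is small.

Fix $\zeta\in C_{\rm c}^\infty(B)$ equal to one on $B'$, and put
$v_{j,k}:=R^{j,k}\one_B$. By \eqref{eq:energy},
$\|v_{j,k}\|_2+\|\nabla_0v_{j,k}\|_2\le C$ and $\zeta v_{j,k}=R^{j,k}g_{j,k}$,
where
\[
g_{j,k}:=\zeta-2\nabla_0\zeta\cdot\nabla_0v_{j,k}-v_{j,k}\cL\zeta .
\]
These functions are bounded in $L^2$ and supported in $\operatorname{supp}\zeta$.
Take weak limits, first in $k$ and then in $j$. The adjoint resolvents converge
strongly by Lemma \ref{lem:soft}, so $\zeta v=R_1^\Omega g$, with $\|g\|_2\le C$
and $g=0$ off $B$. Thus $u:=\zeta v$ has the required properties.

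\emph{The consequences.} Put $s_1:=\inf\|A_\Omega u\|_2/\|u\|_2$. The two
inequalities give $c\alpha r_\alpha^{-2}\le s_1\le Cr_\alpha^{-2}$. By
accretivity, $\|(A_\Omega+\lambda)u\|_2\ge\|A_\Omega u\|_2$ for $\lambda>0$.
Hence $1/s_1=\sup_\lambda\|R_\lambda^\Omega\|_{2\to2}=\|G_\Omega\|_{2\to2}$.
Finally, $A_\Omega$ has compact resolvent exactly when its domain embeds
compactly in $L^2$. By the spectral theorem for $|A_\Omega|$, this means that
$\nu_\Omega(\lambda)<\infty$ for all $\lambda$.
\end{proof}

\subsection{Kinetic particles in a fixed absorber}

\begin{corollary}
Let $D\subset\R^N$ be any nonempty open set. Let $-A_D$ be the generator, on
$L^2(D)$, of the diffusion $X$ killed on leaving $D$. Compute $r_\alpha$ for
$\Omega=D\times\R$, with $\alpha\le\alpha_0$. Then $\|e^{-tA_D}\|_{2\to2}$ decays
exponentially if and only if $r_\alpha<\infty$. In that case
\[
c\,r_\alpha^2\le\|A_D^{-1}\|_{2\to2}\le C\alpha^{-1}r_\alpha^2 .
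\]
\end{corollary}

\begin{proof}
The Fourier transform in $t$ turns $R_\lambda^\Omega$ into multiplication by
$(A_D+\lambda+i\omega)^{-1}$. By positivity, the norm of this resolvent is
largest at $\omega=0$. So
$\|G_\Omega\|=\sup_{\operatorname{Re}\lambda>0}\|(A_D+\lambda)^{-1}\|$, and this
equals $\|A_D^{-1}\|$ when it is finite. By the Gearhart--Pr\"uss theorem
\cite{Pruss}, a semigroup on a Hilbert space decays exponentially exactly when
this supremum is finite. Now apply Theorem \ref{thm:singular}.
\end{proof}

\begin{remark}
The lifetime weight is often easy to bound directly. Let
$\cL=\Delta_v+v\cdot\nabla_y-\partial_t$, with $y$ confined to a proper convex
open set. Let $d$ be the distance from $y$ to the boundary, let $e$ be the unit
vector toward a nearest boundary point, and put $s:=d^{2/3}+(v\cdot e)^2$. In
either time direction, the displacement along $e$ after time $s$ is Gaussian,
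with variance $2s^3/3$ and mean at least $-s^{3/2}$. It exceeds $d$ with
probability at least $p_0$, the probability that a standard normal variable
exceeds $\sqrt6$. Hence
\[
W\ge\frac{p_0^2}{2\,[d^{2/3}+(v\cdot e)^2]}.
\]
So Theorem \ref{thm:hardy} gives a dimension-free kinetic Hardy inequality on
every convex domain, with a weight that is singular at the grazing set.
\end{remark}

\subsection{Weighted dissipation and attractive potentials}

We return to an arbitrary doubly sub-Markovian semigroup.

\begin{corollary}
Let $1<q<\infty$. For every $f\in L^q$,
\begin{align}\label{eq:diss}
\int_0^\infty\!\!\int|P_tf|^qW\dm\dd t\le(q')^q\|f\|_q^q .
\end{align}
If $V$ is bounded and $|V|\le gW$ for some $g<1/C_q$, then
\[
\sup_{t>0}\|e^{-t(A-V)}\|_{q\to q}\le1+\frac{qq'g}{1-C_qg}.
\]
\end{corollary}

\begin{proof}
On $\mathsf X\times\R$, the semigroup $(\widetilde P_su)(t):=P_su(t-s)$ is doubly
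sub-Markovian, and its lifetime weight is again $W$. Apply \eqref{eq:strong} to
$u:=\widetilde R_\varepsilon(\delta^{-1}f\otimes\one_{(-\delta,0)})$. For
$-\delta<t<0$ we have $\|u(t)\|_q\le(1+t/\delta)\|f\|_q$. So the right side of
\eqref{eq:strong} is at most $C_qq^{-1}\|f\|_q^q$. For $t>0$, $u(t)\to P_tf$ in
$L^q$ as $\delta,\varepsilon\to0$. Fatou's lemma gives \eqref{eq:diss}.

Expand $\langle e^{-t(A-V)}f,f'\rangle$, with $f'\in L^{q'}$, in its Dyson series.
The term of order $k\ge1$ is at most $g^k$ times the pairing, with respect to
$W\dm\dd s$, of
\[
(\widetilde GW)^{k-1}\big(\one_{\{s>0\}}P_s|f|\big)
\quad\text{with}\quad\one_{\{s<t\}}\wh P_{t-s}|f'| .
\]
By \eqref{eq:diss} and the bound $M_q(W)\le C_q$, the first function has $L^q$
norm at most $C_q^{k-1}q'\|f\|_q$. By \eqref{eq:diss} for the adjoint, the second
has $L^{q'}$ norm at most $q\|f'\|_{q'}$. Summing over $k$ gives the result.
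\end{proof}

\end{document}
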